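\documentclass[twocolumn,showpacs,amsmath,amssymb,aps,showkeys]{revtex4}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Imag}{\mathop{\mathrm{Im}}}
\newcommand{\Real}{\mathop{\mathrm{Re}}}

\begin{document}

\title{Sound attenuation across the frequency gap:\\
an exact $q^2$--$q^4$--$q^2$ crossover in a nearly isostatic disordered solid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive, with rigorous error bounds, the longitudinal Brillouin line of a three-dimensional solid which, like v-SiO$_2$, is nearly isostatic. It is a cubic network of stiff random springs, of any finite contrast, braced by weak springs of stiffness $\mu$. For small $\mu$ and wavevectors $q$ on both sides of $\sqrt\mu$, the line is a Lorentzian of width $\Gamma=q^2[\tau(T)+\frac12\sigma^2F(q/\sqrt\mu)]$. Here $\tau$ is a viscous time, $\sigma^2$ is the variance of the spring compliances and $F$ is an explicit function. A dynamic $q^2$ law is thus joined to a static $q^2$ law by a Rayleigh $q^4$ regime. Throughout the crossover, the static internal friction is $\pi\sigma^2/2$ times the integrated density of states.
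\end{abstract}

\pacs{78.35.+c, 63.50.-x, 62.65.+k}

\keywords{Brillouin Scattering, Disordered Systems, Sound Attenuation, Isostatic Networks}

\maketitle

The damping of sound in a glass changes its nature between the GHz and the THz range, and the theory of this change still rests on approximations of unknown accuracy \cite{Review}. Vitreous silica is the best documented case. The full width $\Gamma$ of its Brillouin line grows as $q^2$, and depends on temperature, when it is measured by light scattering. It grows again as $q^2$, but is insensitive to temperature, when it is measured by Inelastic X-ray Scattering (IXS) above $1~nm^{-1}$.

Two scenarios were proposed for the gap between these techniques. In the first, dynamic damping gives way to a $q^4$ law \cite{Ruffle}. In the second, it gives way to a static $q^2$ law \cite{Ruocco}. Benassi {\it et al.} \cite{Benassi} followed the dynamic law up to $0.075~nm^{-1}$ with ultraviolet light, and noted that the IXS widths lie above its extrapolation. They inferred a steeper stretch in between, suggested the decomposition $\Gamma=\Gamma_s(q)+\Gamma_d(q,T)$, and favoured the second scenario. Later, picosecond acoustics extended the dynamic regime to about $250$~GHz \cite{Devos}, and IXS resolved a $q^4$ regime around $1$~THz, together with a softening of the sound velocity \cite{Baldi}.

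A static crossover from $q^4$ to $q^2$ is now obtained from the self-consistent Born approximation \cite{Schirmacher}, from effective medium theory \cite{Wyart,Mizuno} and from mean-field random matrix theory \cite{Conyuh}. In polycrystals, perturbation theory gives a similar crossover when the wavelength reaches the grain size \cite{Weaver}. Rigorous results have a different scope. The kinetic limit of a random lattice has been established for vanishing disorder \cite{Lukkarinen}, while the homogenization theorems of Ref.~\cite{Gloria}, which allow finite disorder, stop before the wave is attenuated. We know of no controlled derivation of the crossover in three dimensions at finite disorder.

Here we give such a derivation for a solid with short-range forces and independent random springs. We determine the line shape, the width and the shift, and show that both scenarios occur in the same solid. The small parameter is the distance from isostaticity, and the disorder need not be weak. The choice is suggested by silica, whose corner-sharing tetrahedra have as many stiff constraints as degrees of freedom \cite{Trachenko}. The proof adapts the strategy that Black, Drogin and Hern\'andez \cite{BDH} devised for the weakly disordered Anderson model: an $\ell^4$ bound on the propagator, concentration, and a self-consistent equation. It can be applied to strong disorder because we take bond tensions and compliances as variables, as is customary for chains \cite{Alexander}.

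The model consists of unit masses on the infinite simple cubic lattice of unit spacing, joined by unstressed central springs. Each nearest-neighbour bond $b$ has compliance (inverse stiffness) $1+v_b$. The $v_b$ are independent and identically distributed, with
\[
\EE v_b=0,\quad \EE v_b^2=\sigma^2>0,\quad 0<s_-\le 1+v_b\le s_+ ,
\]
where $\EE$ is the disorder average. The ratio $s_+/s_-$ is finite but arbitrary. These three bonds per site make the lattice isostatic. Next-nearest neighbours are joined by springs of stiffness $\mu\ll1$. Ordered lattices of this type were analysed in Ref.~\cite{Souslov}, and randomly braced ones, in the coherent potential approximation, in Ref.~\cite{Mao}.

Let $H$ be the dynamical matrix. For continuous $f$, the operator $\EE f(H)$ is translation invariant and has a continuous Fourier symbol, as polynomial approximation shows. The longitudinal element of this symbol at the wavevector $(q,0,0)$ is $\int f(\omega^2)\,\nu_q(d\omega)$. This defines a probability measure $\nu_q$ on $\omega\ge0$, the normalized current spectrum of the harmonic solid. We put $\chi(z)=\int\nu_q(d\omega)/(\omega^2-z)$.

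Thermal damping is described by a viscous time $\tau(T)$ common to all springs, so that $\ddot u=-H(u+\tau\dot u)$. The classical fluctuation-dissipation relation then gives the one-phonon dynamical structure factor
\begin{equation}
S(q,\omega)=\frac{k_BTq^2}{\pi\omega}\Imag\frac{\chi\big(\omega^2/(1-i\omega\tau)\big)}{1-i\omega\tau}.
\label{S}
\end{equation}

To state the results, let $\lambda(k)=2-2\cos k$ and $\ell(p)=\lambda(p_2)+\lambda(p_3)$, and let $\langle\cdot\rangle$ be the average over $p\in[-\pi,\pi]^2$. With $x=q/\sqrt\mu$ and $y_+=\max(y,0)$, define
\begin{align}
\Gamma_s&=\tfrac12\sigma^2q^2F(x),\quad F(x)=\big\langle(1-\ell/x^2)_+^{1/2}\big\rangle,\label{Gs}\\
\Omega&=q\Big[1+\tfrac14\sigma^2\sqrt\mu\,\big\langle(\ell-x^2)_+^{1/2}\big\rangle\Big].\label{Om}
\end{align}
There is a numerical constant $0<\delta\le1/100$ with the following property. For every distribution of compliances as above and all sufficiently small $\mu$, statements (i)--(iii) hold throughout the window
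\begin{equation}
\mu^{1/2+\delta}\le q\le\mu^{1/2-\delta}.
\label{window}
\end{equation}

(i) For complex $w$ with $|w-q|\le\mu^{1-3\delta}$ and $\Imag w\ge\mu^{1+5\delta}$,
\begin{equation}
\left|\int\frac{\nu_q(d\omega)}{\omega-w}-\frac1{\Omega-i\Gamma_s/2-w}\right|\le\mu^{-1+1/25}.
\label{main}
\end{equation}

(ii) For $\mu^{2\delta}\le\tau\le1$ and real $\omega$ with $|\omega-q|\le\frac12\mu^{1-3\delta}$,
\begin{equation}
\left|\frac{2\pi S(q,\omega)}{k_BT}-\frac{\Gamma/2}{(\omega-\Omega)^2+\Gamma^2/4}\right|\le\mu^{-1+1/25},
\label{line}
\end{equation}
where $\Gamma=\tau q^2+\Gamma_s$.

(iii) The fraction $N(\omega)$ of modes of the disordered solid with frequency below $\omega$ satisfies, as $\mu\to0$,
\begin{equation}
\Gamma_s/q=\tfrac{\pi}{2}\,\sigma^2N(q)\,[1+o(1)].
\label{dos}
\end{equation}

In the window (\ref{window}) the widths lie between constant multiples of $\mu^{1+4\delta}$ and $\mu^{1-2\delta}$. The errors are therefore negligible compared with the peak height. The imaginary part of the integral in Eq.~(\ref{main}) is $\pi$ times the harmonic spectrum seen with resolution $\Imag w$, and this resolution may be much finer than $\Gamma_s$.

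The proof has six steps. Set $\epsilon=\sqrt\mu$. We write $f\lesssim g$, or $f=O(g)$, when $|f|\le C\mu^{-c\delta}g$, where $c$ is a numerical constant and $C$ depends only on $s_\pm$ and $\delta$. This convention absorbs logarithms. Only finitely many such bounds occur, so $\delta$ can be fixed at the end. Put
\[
z=w^2=E+ih,\qquad \zeta=w/|w|,\qquad\theta=\Imag\zeta .
\]
In the first four steps we only use that $\Real w/\epsilon$, $\Imag w/\epsilon^2$ and their reciprocals are positive and $\lesssim1$. Thus $|z|$, $h$ and $\theta$ are of order $\epsilon^2$, $\epsilon^3$ and $\epsilon$.

The first step is the passage to bond tensions. Let $V$ be the diagonal matrix of the $v_b$, and let $D$ map displacements to the extensions of the stiff bonds. On the Cartesian component $\alpha$, $D$ has the symbol $e^{ik_\alpha}-1$. Then $H=D^\dagger(1+V)^{-1}D+\mu B$, where
\begin{align*}
B_{\alpha\alpha}&=\sum_{\beta\ne\alpha}\big[\lambda(k_\beta)+\lambda(k_\alpha)\cos k_\beta\big],\\
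B_{\alpha\beta}&=2\sin k_\alpha\sin k_\beta\qquad(\alpha\neq\beta).
\end{align*}
Since $\sin k=(e^{ik}-1)(1+e^{-ik})/2i$, we can write $B=L+D^\dagger XD$. Here $L$ is diagonal with entries $\sum_{\beta\ne\alpha}\lambda(k_\beta)$, and $X$ is self-adjoint with $\|X\|\le6$. With $K=(1+V)^{-1}+\mu X$ and $A=\mu L-z$, we have $H-z=A+D^\dagger KD$, and the Woodbury identity gives
\begin{align}
(H-z)^{-1}&=A^{-1}-A^{-1}D^\dagger\tilde GDA^{-1},\label{wood}\\
\tilde G&=(K^{-1}+DA^{-1}D^\dagger)^{-1}\nonumber\\
&=K-KD(H-z)^{-1}D^\dagger K.\label{wood2}
\end{align}
For $t\ge0$ one has $\Imag[\zeta/(t-z)]=\theta(t+|z|)/|t-z|^2\ge0$. Hence the operator $\zeta DA^{-1}D^\dagger$ has a nonnegative imaginary part. For self-adjoint $Q\ge c_0>0$ and complex $\phi$ it follows that
\begin{equation}
\big\|(Q+\phi+DA^{-1}D^\dagger)^{-1}\big\|\le[c_0\theta+\Imag(\zeta\phi)]^{-1},
\label{stab}
\end{equation}
whenever the bracket is positive.

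Let $G$ denote $\tilde G$ with $X$ set to zero. Since $\|K^{-1}-1-V\|\le C\mu$, Eq.~(\ref{stab}) gives, for every realization,
\begin{equation}
\|G\|\lesssim\epsilon^{-1},\qquad\|\tilde G-G\|\le C\mu/\theta^2\lesssim1 .
\label{GG}
\end{equation}
In $G$ the three Cartesian components decouple. We keep the first, label its bonds by $\mathbb Z^3$, and write wavevectors as $(k,p)$. Then $G=(R^{-1}+V)^{-1}$ is a complex symmetric matrix, and $R$ has the symbol
\[
R(k,p)=\frac{a}{\lambda(k)+a},\qquad a=\mu\ell(p)-z=O(\epsilon^2).
\]
We also write $R_\phi=(R^{-1}+\phi)^{-1}$.

The second step consists of two estimates on the ordered lattice:
\begin{equation}
|R|_{00}\lesssim\epsilon,\qquad\big\||R|^{1/2}\big\|_{2\to4}\lesssim\epsilon^{1/24}.
\label{free}
\end{equation}
Here $|R|$ is the operator with symbol $|R(k,p)|$, and $\|\cdot\|_{r\to s}$ is the norm from $\ell^r$ to $\ell^s$. The first bound is the reason why strong disorder scatters weakly. It follows from $|\lambda+a|\ge\max(|\lambda-|a||,h)$, which gives
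\[
\int_{-\pi}^{\pi}|R(k,p)|\,dk\le C|a|^{1/2}\ln(2+|a|/h).
\]

For the second bound, let $H_0=\lambda(k)+\mu\ell(p)$ and $h_j=2^jh$, and let $\Pi$ project on $|k|\le1$. Choosing $j$ with $h_j\le|H_0-z|<2h_j$ shows that, as symbols,
\begin{align*}
\frac1{|H_0-z|}&\le4\sum_{j\ge0}\frac{h_j}{(H_0-E)^2+h_j^2}\\
&=2\sum_{j\ge0}\int e^{-h_j|t|}e^{it(H_0-E)}dt .
\end{align*}
The kernel of $\Pi e^{itH_0}$ is a product of three one-dimensional integrals. By van der Corput's lemma \cite{Stein}, the longitudinal one is at most $C|t|^{-1/2}$, because $\lambda''\ge1$ for $|k|\le1$. Each transverse one is at most $C|\mu t|^{-1/3}$, because $\lambda''$ and $\lambda'''$ never vanish together. Interpolation between this $1\to\infty$ bound and the trivial $2\to2$ bound gives
\[
\|\Pi e^{itH_0}\|_{4/3\to4}\le C\mu^{-1/3}|t|^{-7/12}.
\]
For $|k|>1$ we simply have $|R|\lesssim\epsilon^2$. Integrating over $t$ and summing over $j$, we obtain a symbol $m\ge|R|$ with
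\[
\|m\|_{4/3\to4}\lesssim\epsilon^2\mu^{-1/3}h^{-5/12}+\epsilon^2\lesssim\epsilon^{1/12}.
\]
Now $|R|^{1/2}$ is $m^{1/2}$ times a contraction of $\ell^2$, and $\|m^{1/2}\|_{2\to4}^2=\|m\|_{4/3\to4}$. This proves Eq.~(\ref{free}).

The third step transfers these estimates to the disordered lattice:
\begin{equation}
\EE|G_{00}|^4\lesssim\epsilon^4,\qquad\EE\sum_n|G_{n0}|^4\lesssim\epsilon^{13/6}.
\label{apriori}
\end{equation}
The argument only requires that the $v_b$ be independent and centred, with $1+v_b\in[s_-,s_+]$.

We may set $v_b=0$ for $|b|>\epsilon^{-4}$. Indeed, by the Combes--Thomas bound \cite{CT}, the resolvent of a bounded finite-range self-adjoint matrix has entries at most $(2/h)e^{-h|n-n'|/C}$. By Eq.~(\ref{wood2}), the column $G_{n0}$ decays at the same rate. Since $h\epsilon^{-4}\ge\epsilon^{-1/2}$, the resolvent identity and Eq.~(\ref{GG}) show that the truncation changes this column, in $\ell^2$, by less than any power of $\epsilon$.

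Put $\gamma=\mu^{-\delta}(\epsilon+|R|_{00})\lesssim\epsilon$. Equation (\ref{stab}) gives $|R_{i\gamma}|\le2/\gamma$, and then $R_{i\gamma}=R-i\gamma R_{i\gamma}R$ gives $|R_{i\gamma}|\le3|R|$. Write $R_{i\gamma}=WUW$, with $W=|R_{i\gamma}|^{1/2}$ and $U$ unitary. The operator $WVW$ equals $\sum_bv_bP_b$, with $P_b=W|b\rangle\langle b|W$, and it acts on a space of dimension $d\le C\epsilon^{-12}$.

We use the matrix Hoeffding inequality \cite{Tropp}. If $Y_b$ are independent, centred, self-adjoint $d\times d$ matrices, and $Y_b^2\le A_b^2$ for fixed self-adjoint $A_b$, then $\|\sum Y_b\|\ge t$ has probability at most $2d\exp(-t^2/8\|\sum A_b^2\|)$. In our case $|v_b|\le s_+$ and
\[
\Big\|\sum_bP_b^2\Big\|\le(W^2)_{00}\|W\|^2\le6|R|_{00}/\gamma\le6\mu^\delta .
\]
Hence $\|WVW\|\le1/2$, except on an event whose probability is smaller than any power of $\epsilon$. By Eq.~(\ref{GG}), that event does not affect Eq.~(\ref{apriori}). On its complement,
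\[
G'=(G^{-1}+i\gamma)^{-1}=W(U^{-1}+WVW)^{-1}W,
\]
and the middle factor has norm at most $2$. Two applications of the resolvent identity give
\[
G=G'+i\gamma G'^2-\gamma^2G'GG' .
\]
Since $\|W\|^2\le2/\gamma$, this means that $G=WMW$ with $\|M\|\le10+8\gamma\|G\|\lesssim1$. Equation (\ref{free}) now yields $|G_{00}|\lesssim\epsilon$, and bounds the $\ell^4$ norm of the column $G_{n0}$ by $O(\epsilon^{1/24}\epsilon^{1/2})$. This proves Eq.~(\ref{apriori}).

The fourth step determines $\EE G$. Let $G^{[b]}$ be obtained by replacing $v_b$ with an independent copy. The resolvent identity gives $|G_{00}-G_{00}^{[b]}|\le s_+|G_{0b}G^{[b]}_{b0}|$. The Efron--Stein inequality \cite{ES}, the Cauchy--Schwarz inequality and Eq.~(\ref{apriori}) then give
\begin{equation}
\EE|G_{00}-\EE G_{00}|^2\le\tfrac12\sum_b\EE|G_{00}-G^{[b]}_{00}|^2\lesssim\epsilon^{13/6}.
\label{var}
\end{equation}

Next let $G^{(b)}$ be obtained by setting $v_b=0$, and put $g_b=G^{(b)}_{bb}$. Then
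\begin{equation}
G_{bn}=G^{(b)}_{bn}-v_bg_bG_{bn},
\label{cav}
\end{equation}
and $G^{(b)}$ is independent of $v_b$. Equation (\ref{cav}) gives $\EE[v_bG_{bn}]=-\EE[v_b^2g_bG_{bn}]$. We split $v_b^2=\sigma^2+(v_b^2-\sigma^2)$ and use Eq.~(\ref{cav}) once more in the second term. With $\phi=-\sigma^2\EE G_{00}=O(\epsilon)$, the result is the exact relation
\begin{align*}
\EE[v_bG_{bn}]&=\phi\,\EE G_{bn}+\EE[\xi_bG_{bn}],\\
\xi_b&=-\sigma^2(g_b-\EE G_{00})+(v_b^2-\sigma^2)v_bg_b^2 .
\end{align*}
The third step also applies to $G^{(b)}$, so $\EE|g_b|^4\lesssim\epsilon^4$. By Eq.~(\ref{cav}), $\EE|g_b-G_{bb}|^2\lesssim\epsilon^4$. Together with Eq.~(\ref{var}), this gives $\EE|\xi_b|^2\lesssim\epsilon^{13/6}$.

Let $\Xi$ be the diagonal matrix of the $\xi_b$, and put ${\cal E}=\EE[\Xi G]$. For any fixed unit vector $f$ we have $\EE\|\Xi^\dagger f\|^2=\EE|\xi_0|^2$. Equation (\ref{GG}) therefore gives $\|{\cal E}\|\lesssim\epsilon^{13/12}\epsilon^{-1}$. Averaging $(R^{-1}+V)G=1$, we find
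\begin{equation}
(R^{-1}+\phi)\,\EE G=1-{\cal E},\qquad\|{\cal E}\|\lesssim\epsilon^{1/12},
\label{dyson}
\end{equation}
where all the operators are translation invariant.

To solve this equation, note that $\zeta G^{-1}$ has a positive imaginary part, so that $\Imag(\bar\zeta G_{00})\le0$ and $\Imag(\bar\zeta\phi)\ge0$. Hence $\Imag(\zeta\phi)\ge-2\theta|\phi|$, and Eq.~(\ref{stab}) gives $\|R_{t\phi}\|\le2/\theta$ for $0\le t\le1$. It follows that $|R_\phi|\le(1+2|\phi|/\theta)|R|\lesssim|R|$. Equations (\ref{dyson}) and (\ref{free}) then imply
\[
\EE G_{00}=(R_\phi)_{00}+O(\epsilon^{13/12}).
\]
The integral over $k$ is elementary:
\[
(R_\phi)_{00}=\left\langle\frac{\sqrt a}{\sqrt{1+\phi}\sqrt{4+(1+\phi)a}}\right\rangle=\frac{\langle\sqrt a\rangle}2+O(\epsilon^2).
\]
All roots are principal, because the bound on $R_{t\phi}$ prevents $(1+t\phi)a$ from crossing the negative axis. Thus $\phi=\phi_0+O(\epsilon^{13/12})$, where
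\[
\phi_0(z)=-\tfrac12\sigma^2\big\langle\sqrt{\mu\ell-z}\big\rangle .
\]
Since $|\phi-\phi_0|\,\|R_\phi\|\lesssim\epsilon^{1/12}$, we conclude that
\begin{equation}
\|\EE G-R_{\phi_0}\|\lesssim\epsilon^{-11/12}.
\label{EG}
\end{equation}

The fifth step returns to the Brillouin line. We insert Eqs.~(\ref{EG}) and (\ref{GG}) in the average of Eq.~(\ref{wood}). The symbols are continuous, so norm bounds hold at each wavevector. At $(q,0,0)$ the longitudinal element of $A$ is $-z$, and we obtain
\[
\chi(z)=\frac1{\Omega_c^2-z}+O(\epsilon^{-35/12}),\qquad\Omega_c^2=\frac{\lambda(q)}{1+\phi_0(z)} .
\]
For $a$ and $a'$ in the lower half plane, $|\sqrt a-\sqrt{a'}|^2\le|a-a'|$. Since $|z-q^2|\lesssim\epsilon^3$, it follows that $\phi_0(z)=\phi_0(q^2+i0)+O(\epsilon^{3/2})$. Consequently
\begin{align*}
\Omega_c&=q\big[1-\tfrac12\phi_0(q^2+i0)\big]+O(\epsilon^{5/2})\\
&=\Omega-i\Gamma_s/2+O(\epsilon^{5/2}).
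\end{align*}
The last error is much smaller than $\Imag w$, and so
\begin{equation}
2w\chi(w^2)=\frac1{\Omega-i\Gamma_s/2-w}+O(\epsilon^{-23/12}).
\label{final}
\end{equation}
The left side differs from the integral in Eq.~(\ref{main}) by $\int\nu_q(d\omega)/(\omega+w)=O(\epsilon^{-1})$. Since $\epsilon^{-23/12}=\mu^{-1+1/24}$, statement (i) follows for small enough $\delta$.

For (ii) we take
\[
w=\omega(1-i\omega\tau)^{-1/2}=\omega+i\tau q^2/2+O(\epsilon^3),
\]
which lies in the domain of (i). By Eq.~(\ref{S}), $2\pi S/k_BT$ is the imaginary part of $[1+O(\epsilon)]\,2w\chi(w^2)$. Equation (\ref{final}) then gives Eq.~(\ref{line}).

The sixth step is the counting of modes. Dropping $X$ changes the quadratic form of $H$ by a factor $1+O(\mu)$. By the min-max principle it shifts frequencies by at most the same factor, which will be negligible. We therefore consider the scalar operators $H_t=D^\dagger(1+tV)^{-1}D+\mu L$, for $0\le t\le1$.

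Let $n_t(E)$ be the fraction of eigenvalues of $H_t$ below $E$. Comparison with decoupled ordered chains gives $n_t(E)\le C\sqrt E$. The function
\[
\tilde n_t(E)=-\pi^{-1}\Imag\EE[\ln(H_t-E-ih)]_{00}
\]
is $n_t$ smoothed with a Lorentzian of half width $h$, and we take $h=\epsilon^3$. By cyclicity of the trace per site and Eq.~(\ref{wood2}),
\[
\partial_t\tilde n_t=-\pi^{-1}\Imag\EE[v_0G_{00}],
\]
where $G$ now refers to $tV$. This is $O(\epsilon^2)$, uniformly in $t$, by Eqs.~(\ref{cav}) and (\ref{apriori}).

The weight given by $\tilde n_t(E)$ to an eigenvalue $E'$ differs from a sharp step by at most $h/|E'-E|$. Put $\Delta=\epsilon^{5/2}$. The eigenvalues with $|E'-E|>\Delta$ then cause an error of at most $Ch(\sqrt E/\Delta+1/\sqrt E)\lesssim\epsilon^{3/2}$. Thus $\tilde n_t(E)$ lies between $n_t(E-\Delta)$ and $n_t(E+\Delta)$ up to this error. It follows that $n_1(E)$ lies between $n_0(E-2\Delta)$ and $n_0(E+2\Delta)$ up to $O(\epsilon^{3/2})$. Finally,
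\[
n_0(E)=\frac2\pi\Big\langle\arcsin\tfrac12(E-\mu\ell)_+^{1/2}\Big\rangle
\]
is H\"older continuous with exponent $1/2$. We obtain $N(q)=qF(x)/\pi+O(\epsilon^{5/4})$, which gives (iii) and completes the proof.

We can now compare Eq.~(\ref{Gs}) with the two scenarios. The function $F$ increases monotonically from $0$ to $1$. It behaves as $x^2/6\pi$ for $x\ll1$ and as $1-2/x^2$ for $x\gg1$. Suppose that $\tau\ll\sigma^2$, and put $q_1=\sqrt{12\pi\mu\tau}/\sigma$. Then
\begin{equation}
\Gamma\simeq
\begin{cases}
\tau(T)\,q^2, & q\ll q_1,\\[2pt]
\sigma^2q^4/(12\pi\mu), & q_1\ll q\ll\sqrt\mu,\\[2pt]
\sigma^2q^2/2, & q\gg\sqrt\mu .
\end{cases}
\label{three}
\end{equation}
For $\tau=\mu^\delta$, for example, each regime covers a number of decades inside the window (\ref{window}) that diverges as $\mu\to0$. The first two regimes make up the first scenario, and the first and third make up the second. A temperature-independent $q^2$ law at high $q$ is therefore no evidence against a $q^4$ law below it. The high-$q$ law, extrapolated downwards, exceeds the dynamic one by the factor $1+\sigma^2/2\tau$. An excess of this kind was noted in Ref.~\cite{Benassi}, and the additive form suggested there is asymptotically exact in the model.

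The static crossover has a simple origin. It does not involve a correlation length of the disorder, since the bonds are independent. Nor does it involve the Ioffe--Regel limit, since $\Gamma/\Omega$ tends to zero throughout the window. Well below $\sqrt\mu$, the sound wave scatters into a three-dimensional Debye continuum. Above $\sqrt{8\mu}$, every transverse wavevector is available, and the final states form the flat spectrum of the isostatic network. The disorder enters only through the variance of the compliance, however large the contrast.

Two further features accompany the crossover. By Eq.~(\ref{Om}), the sound velocity decreases for $0<x<\sqrt8$, where $\Gamma_s/q^2$ rises steeply. This agrees qualitatively with the softening seen in silica \cite{Baldi}. Moreover, if $\rho$ is the probability density of $\ell$, then
\[
F(x)/x^2=\int_0^1\rho(x^2y)\sqrt{1-y}\,dy .
\]
The square-lattice density $\rho$ increases up to its van Hove singularity at $\ell=4$. Hence $F/x^2$ increases at least up to $x=2$, and it eventually falls as $x^{-2}$. By Eq.~(\ref{dos}), $\Gamma_s/q^4$ and the Debye-reduced count $N(q)/q^3$ share this maximum, which is the boson peak of the model. A link between attenuation and excess modes was found in the approximate theory of Ref.~\cite{Schirmacher}. Equation (\ref{dos}) is an exact relation of this type, and it involves the integrated density of states.

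In conclusion, we have proved that a three-dimensional solid with short-range disorder of arbitrary finite contrast passes through the whole sequence of attenuation regimes reported for v-SiO$_2$, and we have obtained the crossover function explicitly. The result concerns longitudinal waves along an axis of a model lattice, in the limit of weak bracing. The viscous time is an input, and the exponent $\delta$ is small and has not been optimized. We do not claim a quantitative description of silica, whose network is isotropic and topologically disordered. The proportionality in Eq.~(\ref{dos}) can nevertheless be tested there, by comparing low-temperature linewidths with the measured density of states.

\end{document}
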